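\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\W}{W_{\square}}

\title{Limits of Weighted Graphs via Sorted Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Levin and Chandrasekaran that
identifies the limits of weighted directed graphs under random quotients.
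These limits, called grapheurs, form a compact space in which finite graphs
are dense and convergence is measured by a cut-type distance. We encode a
grapheur as a probability distribution on a compact countable set of edges,
and we sort its vertices by degree. One variance bound shows that averaging
out all but the first $m$ vertices causes an error of at most $1/\sqrt m$.
Compactness and density both follow from this bound, and compactness then
forces the different notions of convergence to agree. The proof uses no
results on exchangeability, ergodicity, or optimal transport.
\end{abstract}

\section{Introduction}\label{sec:intro}

Large weighted networks are often organized around a few hubs, which are
vertices that meet a sizable share of the total edge weight. A small random
subgraph usually misses the hubs. They remain visible if we instead assign
all the vertices to a few random groups and record the weight between each
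pair of groups. Levin and Chandrasekaran~\cite{LC} built a theory of graph
limits on these \emph{random quotients}. Their main theorem describes the
limits as a compact space of random measures on the unit square.

In this paper, we derive that theorem from the fact that vertices of small
degree contribute almost no randomness to a quotient. Up to a uniformly small
error, every graph and every limit object is therefore described by a bounded
number of parameters.

\subsection{Our Contributions}

We first recall the setting of~\cite{LC}. A graph on $n$ vertices is an
element of $\Delta^{n\times n}$, the set of nonnegative $n\times n$ matrices
of total sum one. Its quotient by a map $F\colon[n]\to[k]$ is the graph
$\rho(F)G\in\Delta^{k\times k}$ with entries
\[
  (\rho(F)G)_{a,b}=\sum_{i\in F^{-1}(a),\ j\in F^{-1}(b)}G_{i,j}.
\]

\begin{definition}[Quotient convergence]
Let $F_{k,n}\colon[n]\to[k]$ be a uniformly random map. Graphs
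$G_n\in\Delta^{n\times n}$ are \emph{quotient-convergent} if, for every fixed
$k$, the law of $\rho(F_{k,n})G_n$ has a weak limit as $n\to\infty$.
\end{definition}

Let $\lambda$, $\lambda^2$, and $\lambda_D$ be the uniform probability
measures on $[0,1]$, on $[0,1]^2$, and on the diagonal of $[0,1]^2$. Let
$T_1,T_2,\ldots$ be independent with law $\lambda$.

\begin{definition}[Grapheurs]
A \emph{grapheur} is a random probability measure of the form
\begin{equation}\label{eq:grapheur}
  \M=\sum_{i,j}E_{i,j}\delta_{(T_i,T_j)}
  +\sum_i\big[\sigma_i(\delta_{T_i}\otimes\lambda)
  +\varsigma_i(\lambda\otimes\delta_{T_i})\big]
  +\theta\lambda^2+\vartheta\lambda_D,
\end{equation}
where the coefficients are deterministic, nonnegative, and sum to one.
Grapheurs with the same law are identified. They form a space $\mc M$, whose
topology is that of weak convergence of laws.
\end{definition}

This is the formula by which $\mc M$ is defined in~\cite[Def.~1.4]{LC}. A
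finite graph $G$ gives the grapheur $\M_G=\sum_{i,j}G_{i,j}\delta_{(T_i,T_j)}$.
The distance between two grapheurs is
\begin{equation}\label{eq:W}
  \W(\M_1,\M_2)=\inf_{(\M_1',\M_2')}\ \sup_{I,J}\
  \EE\big|\M_1'(I\times J)-\M_2'(I\times J)\big|,
\end{equation}
where $(\M_1',\M_2')$ ranges over couplings of $\M_1$ and $\M_2$, and $I,J$
range over subintervals of $[0,1]$. Our contribution is a new proof of the
following result.

\begin{theorem}[{Levin and Chandrasekaran~\cite[Thm.~1.5]{LC}}]\label{thm:main}
For grapheurs $\M_n$ and $\M$, weak convergence $\M_n\to\M$ is equivalent to
$\W(\M_n,\M)\to0$. In addition:
\begin{enumerate}
  \item Graphs $G_n\in\Delta^{n\times n}$ are quotient-convergent exactly when
  $\W(\M_{G_n},\M)\to0$ for some $\M\in\mc M$.
  \item The space $\mc M$ is compact, and a quotient-convergent subsequence can
  be extracted from every sequence of graphs $G_n\in\Delta^{n\times n}$.
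  \item Each $\M\in\mc M$ satisfies $\W(\M_{G_n},\M)\to0$ for some graphs
  $G_n\in\Delta^{n\times n}$.
\end{enumerate}
\end{theorem}

\subsubsection{Approximating Grapheurs by Their Hubs (Section~\ref{sec:hubs})}

We regard the five families of coefficients in~\eqref{eq:grapheur} as one
probability distribution on edges, some of whose endpoints lie at infinity.
Averaging over the location of a vertex then amounts to moving that vertex to
infinity. Lemma~\ref{lem:truncation} bounds the resulting error, and it is the
only substantial estimate in the proof. It yields both subsequential limits
and finite approximations, in a distance that dominates $\W$. In particular,
the third statement of Theorem~\ref{thm:main} holds with the rate $4/\sqrt n$,
whose order is optimal.

\subsubsection{From Compactness to Graph Limits (Section~\ref{sec:limits})}

The subsequences found in Section~\ref{sec:hubs} converge simultaneously in
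the weak sense, in $\W$, and in the sense of quotients. Each of these three
notions has unique limits, so they must coincide. This replaces the two-sided
comparisons between metrics in~\cite{LC}.

\subsection{Related Work}

We compare our argument with the original one and then give the sources of the
ideas we use.

\paragraph{Limits of random quotients.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite[\S3]{LC}. It treats grapheurs as the ergodic laws among Kallenberg's
exchangeable random measures~\cite{K90}, and argues that ergodicity passes to
weak limits. It also compares $\W$ in both directions with two Wasserstein
distances, using a classification of invariant measures and a disintegration
of couplings. None of these steps is needed here. We do keep two observations
from~\cite[Props.~3.1--3.2]{LC}, namely the identity~\eqref{eq:quotient} and
the inequality~\eqref{eq:grid}, and we include their short proofs. Our finite
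approximations are a variant of the explicit graphs in~\cite[\S3.1]{LC}. In
later work~\cite{LC2}, the same authors obtain $n^{-1/2}$ approximation rates
by sampling, for a general class of random binning maps.

Our proof also avoids two auxiliary claims that fail as stated in the March
2026 version of~\cite{LC}. Compactness is deduced there from Lemma~3.14, by
which a measurable set of full measure keeps full measure under weak limits.
The measures $\delta_{1/n}$ and the set $(0,1]$ are a counterexample. Density
is deduced from Example~2.4, by which convex combinations preserve quotient
convergence. For a counterexample, let $G_n$ be a loop at vertex $1$, and let
$G_n'$ be a loop at vertex $1$ for odd $n$ and at vertex $2$ for even $n$. Both
sequences converge, but their average alternates between one loop and two.

\paragraph{Ranked masses.}
Sorting masses and letting the small ones merge into a diffuse part is the idea
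behind Kingman's theory of partition structures~\cite{Kingman}. It also
underlies Kallenberg's convergence criteria for processes with exchangeable
increments~\cite{K73}. Our argument is a two-dimensional version of this idea,
with degrees in place of masses. The variance bound is the usual second-moment
computation for a sum of locally dependent variables.

\paragraph{Edge-exchangeable graphs.}
Distributions on edges, with extra labels for vertices that are used only once,
appear in the work of Crane and Dempsey~\cite{CD1,CD2}; see also
Janson~\cite{Janson}. Crane and Dempsey work with ranked representatives as
well, and compare them in an $\ell_1$ distance. We use the same kind of encoding
with a weaker, compact topology.

\subsection{Notation and Preliminaries}\label{sec:notation}

We write $\NN=\{1,2,\ldots\}$, $[n]=\{1,\ldots,n\}$, and
$\mu(f)=\int f\,d\mu$. The norm $\|\cdot\|_1$ is the entrywise $\ell_1$ norm.
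We use only the following textbook facts about a compact metric space $S$; see
\cite{Bill,Par}. The space $\mc P(S)$ of Borel probability measures on $S$ is
compact in the weak topology. This topology is induced by the metric
\begin{equation}\label{eq:dist}
  \mathrm{dist}(\mu,\nu)=\sum_{r\geq1}2^{-r}|\mu(f_r)-\nu(f_r)|,
\end{equation}
where $(f_r)$ is uniformly dense among the continuous functions $S\to[0,1]$.
Weak convergence can be tested on Lipschitz functions, and convergence in
probability implies weak convergence of laws. In particular, the space
$\mc M\subseteq\mc P(\mc P([0,1]^2))$ is metrizable.

\section{Approximating Grapheurs by Their Hubs}\label{sec:hubs}

In Section~\ref{sec:encoding} we encode grapheurs by distributions on edges and
prove the variance bound. In Section~\ref{sec:compact} we use it to construct
subsequential limits and finite approximations.

\subsection{Edge Distributions and Their Truncations}\label{sec:encoding}

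Consider the countable set of \emph{edges}
\[
  \Omega=(\NN\cup\{\infty\})^2\cup\{\circ\}.
\]
The \emph{loops} are the pairs $(i,i)$ with $i\in\NN$, together with the symbol
$\circ$, which represents a loop at infinity. The pair $(\infty,\infty)$ is not
a loop. Put $\eta_i=\delta_{T_i}$ for $i\in\NN$ and $\eta_\infty=\lambda$. For
a probability distribution $p$ on $\Omega$, define
\[
  \M_p=\sum_{e\in\Omega}p(e)\,\xi_e,\qquad\text{where }\
  \xi_{(i,j)}=\eta_i\otimes\eta_j\ \text{ and }\ \xi_\circ=\lambda_D.
\]
This is~\eqref{eq:grapheur} with $E_{i,j}=p(i,j)$, $\sigma_i=p(i,\infty)$,
$\varsigma_i=p(\infty,i)$, $\theta=p(\infty,\infty)$, and $\vartheta=p(\circ)$.
A graph $G\in\Delta^{n\times n}$ is a distribution supported on $[n]^2$, and the
two meanings of $\M_G$ agree.

We build all the $\M_p$ from the same locations $(T_i)$, and compare them by
\[
  D(p,q)=\sup_f\ \EE\big|\M_p(f)-\M_q(f)\big|,
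\]
where $f$ ranges over Borel functions $[0,1]^2\to[0,1]$. The function $D$ is
symmetric and satisfies the triangle inequality. The shared locations provide
a coupling, and $0\leq\xi_e(f)\leq1$, so
\begin{equation}\label{eq:sandwich}
  \W(\M_p,\M_q)\leq D(p,q)\leq\|p-q\|_1.
\end{equation}

The \emph{degree} $d_i(p)$ of a vertex $i\in\NN$ is the total probability of
the edges that have $i$ as an endpoint. Thus $\sum_id_i(p)\leq2$. We call $p$
\emph{sorted} if $d_1(p)\geq d_2(p)\geq\cdots$, in which case $d_i(p)\leq2/i$.

Every grapheur equals $\M_p$ for some sorted $p$. Indeed, the degrees are
summable, so the vertices of positive degree can be relabeled $1,2,\ldots$ in
nonincreasing order of degree. The other vertices do not appear in $\M_p$, and
the $T_i$ are iid, so this relabeling preserves the law of $\M_p$.

Finally, for $m\in\NN$ we define the \emph{truncation}
$\tau_m\colon\Omega\to\Omega$, which moves the vertices beyond $m$ to infinity.
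It fixes the loops $(i,i)$ with $i\leq m$ and sends all other loops to $\circ$.
In an edge that is not a loop, it replaces each endpoint greater than $m$ by
$\infty$. The range of $\tau_m$ is finite. We write $\tau_mp$ for the
pushforward of $p$.

\begin{lemma}[Truncation]\label{lem:truncation}
If $d_i(p)\leq2/m$ for all $i>m$, then $D(p,\tau_mp)\leq1/\sqrt m$. In
particular, this bound holds for every $m$ when $p$ is sorted.
\end{lemma}

\begin{proof}
Fix a Borel function $f\colon[0,1]^2\to[0,1]$ and put $X_e=\xi_e(f)\in[0,1]$.
A subscript $m$ on an expectation, variance, or covariance denotes conditioning
on $T_1,\ldots,T_m$. Integrating over $T_i$ turns $\delta_{(T_i,T_i)}$ into
$\lambda_D$, and turns a single factor $\delta_{T_i}$ into $\lambda$. Hence
$\EE_mX_e=X_{\tau_m(e)}$ for every edge $e$, and so
\[
  \EE_m\,\M_p(f)=\M_{\tau_mp}(f).
\]
The variable $X_e$ depends only on the locations of the finite endpoints of
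$e$. Therefore $X_e$ and $X_{e'}$ are conditionally independent unless $e$ and
$e'$ share a finite endpoint $i>m$. In that case their conditional covariance
is at most $1/4$, since both take values in $[0,1]$. It follows that
\[
  \mathrm{Var}_m\,\M_p(f)
  =\sum_{e,e'}p(e)p(e')\,\mathrm{Cov}_m(X_e,X_{e'})
  \leq\frac14\sum_{i>m}d_i(p)^2
  \leq\frac14\cdot\frac2m\cdot2=\frac1m.
\]
Taking expectations gives $\EE|\M_p(f)-\M_{\tau_mp}(f)|^2\leq1/m$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Compactness and Density via Truncation}\label{sec:compact}

We first apply the lemma to extract limits.

\begin{proposition}[Subsequential limits]\label{prop:compact}
For every sequence $(p_n)$ of sorted distributions, there is a sorted
distribution $p$ such that $D(p_n,p)\to0$ along a subsequence.
\end{proposition}

\begin{proof}
Identify $\Omega$ with a subset of $[0,1]^3$ by
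\[
  (i,j)\mapsto\big(1/i,\ 1/j,\ \mathbf 1[(i,j)\text{ is a loop}]\big),
  \qquad \circ\mapsto(0,0,1),
\]
where $1/\infty=0$. Suppose that a sequence of edges converges in $\RR^3$. Its
last coordinate is eventually constant, and each of its first two coordinates
is either eventually constant or tends to $0$. Hence the limit is an edge, and
$\tau_m$ is eventually equal along the sequence to its value at the limit. Thus
$\Omega$ is compact and each $\tau_m$ is locally constant.

Since $\mc P(\Omega)$ is compact, we may pass to a subsequence along which
$p_n$ converges weakly to a probability distribution $p$. The finitely many
fibers of $\tau_m$ have continuous indicator functions, so
$\|\tau_mp_n-\tau_mp\|_1\to0$ for every $m$. Truncation at $m$ preserves the
first $m$ degrees. Hence $d_i(p_n)\to d_i(p)$ for every $i$, and $p$ is sorted.
Lemma~\ref{lem:truncation} and~\eqref{eq:sandwich} now give
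\[
  D(p_n,p)\leq\frac1{\sqrt m}+\|\tau_mp_n-\tau_mp\|_1+\frac1{\sqrt m}.
\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{example}[The role of sorting]
In $\mc P(\Omega)$, growing outward stars centered at vertex $1$ converge to
the point mass at $(1,\infty)$. Complete graphs converge to the point mass at
$(\infty,\infty)$, and $n$ loops of equal weight converge to the point mass at
$\circ$. The limiting grapheurs are $\delta_{T_1}\otimes\lambda$, $\lambda^2$,
and $\lambda_D$. Sorting cannot be omitted: the single edge $(n,n+1)$ also tends
to $(\infty,\infty)$, although its grapheur does not depend on $n$.
\end{example}

To approximate a grapheur by a finite graph, we undo the truncation by spreading
the endpoints at infinity over many new vertices.

\begin{proposition}[Finite approximations]\label{prop:dense}
For every sorted distribution $p$ and every $n\geq3$, there is a graph
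$G\in\Delta^{n\times n}$ with $D(G,p)\leq4/\sqrt n$.
\end{proposition}

\begin{proof}
Let $m=\lfloor n/2\rfloor$. Draw an edge from $\tau_mp$ and, independently, a
uniformly random ordered pair $(U,V)$ of distinct elements of
$\{m+1,\ldots,n\}$. In the edge drawn, replace a first endpoint $\infty$ by $U$
and a second endpoint $\infty$ by $V$. If the edge is $\circ$, replace it by
$(U,U)$. Let $G\in\Delta^{n\times n}$ be the distribution of the resulting edge.

The map $\tau_m$ reverses these replacements, so $\tau_mG=\tau_mp$. For $i>m$ we
have
\[
  d_i(G)\leq\mathbb P\big[i\in\{U,V\}\big]\leq\frac2{n-m}\leq\frac2m.
\]
Lemma~\ref{lem:truncation} therefore applies to both $G$ and $p$, and gives
$D(G,p)\leq2/\sqrt m\leq4/\sqrt n$.
\end{proof}

\section{From Compactness to Graph Limits}\label{sec:limits}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The proof uses one
routine lemma, which is verified in Section~\ref{sec:missing}.

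\subsection{Equivalence of Three Notions of Convergence}\label{sec:proof}

For $k\in\NN$, partition $[0,1]$ into consecutive intervals $I_1,\ldots,I_k$ of
length $1/k$. For a grapheur $\M$, let
\[
  \G_k[\M]=\big(\M(I_a\times I_b)\big)_{a,b\in[k]}\in\Delta^{k\times k}.
\]
The map $F\colon[n]\to[k]$ defined by $T_i\in I_{F(i)}$ is uniformly random.
Hence, for every $G\in\Delta^{n\times n}$,
\begin{equation}\label{eq:quotient}
  \G_k[\M_G]=\rho(F)G\overset{d}{=}\rho(F_{k,n})G.
\end{equation}
We consider three senses in which grapheurs $\M_n$ may converge to a grapheur
$\M$:
\begin{enumerate}[(a)]
  \item $\M_n\to\M$ weakly;
  \item $\W(\M_n,\M)\to0$;
  \item $\G_k[\M_n]\to\G_k[\M]$ weakly for every $k$.
\end{enumerate}

\begin{lemma}\label{lem:routine}
If $D(p_n,p)\to0$, then $\M_{p_n}\to\M_p$ in all three senses. Moreover, in each
of the three senses a sequence of grapheurs has at most one limit in $\mc M$.
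\end{lemma}

\begin{proof}[Proof (Theorem~\ref{thm:main}).]
Every grapheur has a sorted representative. Proposition~\ref{prop:compact} and
Lemma~\ref{lem:routine} therefore give the following statement.
\begin{itemize}
  \item[$(*)$] Every sequence in $\mc M$ has a subsequence that converges in all
  three senses to one and the same grapheur.
\end{itemize}
Suppose that $\M_n\to\M$ in one of the three senses. By $(*)$, each subsequence
has a further subsequence that converges in all three senses. Its limit must be
$\M$, by uniqueness of limits in the sense we started with. Each of (a)--(c)
asserts that certain real sequences converge to specified limits, so it follows
that the whole sequence converges to $\M$ in all three senses. Thus (a), (b),
and (c) are equivalent, which proves the opening assertion of the theorem.

For the first statement, if $\W(\M_{G_n},\M)\to0$, then (c) holds, and $(G_n)$
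is quotient-convergent by~\eqref{eq:quotient}. Conversely, let $(G_n)$ be
quotient-convergent, and let $\M$ be a subsequential limit of $(\M_{G_n})$ given
by $(*)$. For each $k$, the sequence $\G_k[\M_{G_n}]$ converges weakly
by~\eqref{eq:quotient}, and the subsequence identifies its limit as $\G_k[\M]$.
So (c) holds for the whole sequence, and hence so does (b).

For the second statement, $(*)$ shows that the metrizable space $\mc M$ is
sequentially compact, and hence compact. Applying $(*)$ to $(\M_{G_n})$ and
using~\eqref{eq:quotient} gives a quotient-convergent subsequence of $(G_n)$.

The third statement follows from Proposition~\ref{prop:dense}
and~\eqref{eq:sandwich}, with $G_1$ and $G_2$ chosen arbitrarily.
\end{proof}

The next remark is not needed for the theorem.

\begin{remark}[Optimality of the rate]
Let $G$ be a graph with at most $n$ vertices, or with at most $n$ edges. Its
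vector $x$ of row sums has at most $n$ nonzero entries, so
$\|x\|_2\geq1/\sqrt n$. For $R=[0,1/2]\times[0,1]$ we have
$\M_G(R)-\lambda^2(R)=Z/2$, where $Z=\sum_i\varepsilon_ix_i$ and the
$\varepsilon_i$ are independent uniform signs. Since $\EE Z^2=\|x\|_2^2$ and
$\EE Z^4\leq3\|x\|_2^4$, H\"older's inequality gives
$\EE|Z|\geq(\EE Z^2)^{3/2}(\EE Z^4)^{-1/2}\geq1/\sqrt{3n}$. The grapheur
$\lambda^2$ is deterministic, so there is only one coupling, and
\[
  \W(\M_G,\lambda^2)\geq\frac1{\sqrt{12n}}.
\]
Thus the order $n^{-1/2}$ is optimal in Proposition~\ref{prop:dense}. It is also
optimal for approximation by graphs with $n$ edges, a question raised
in~\cite[\S6]{LC}.
\end{remark}

\subsection{Missing Proof from Section~\ref{sec:proof}}\label{sec:missing}

\begin{proof}[Proof (Lemma~\ref{lem:routine}).]
We first note that (b) implies (c). Let $\varphi\colon\Delta^{k\times k}\to\RR$
be $1$-Lipschitz for $\|\cdot\|_1$. Summing over the $k^2$ cells
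$I_a\times I_b$ under any coupling, and then taking the infimum
in~\eqref{eq:W}, gives
\begin{equation}\label{eq:grid}
  \big|\EE\varphi(\G_k[\M_n])-\EE\varphi(\G_k[\M])\big|\leq k^2\,\W(\M_n,\M).
\end{equation}

Now suppose that $D(p_n,p)\to0$. Then (b) holds by~\eqref{eq:sandwich}, and (c)
follows. By~\eqref{eq:dist} we have
$\EE\,\mathrm{dist}(\M_{p_n},\M_p)\leq D(p_n,p)$. So $\M_{p_n}\to\M_p$ in
probability, which gives (a).

Limits in sense (a) are unique because $\mc M$ is metrizable. For (c), and hence
for (b), it suffices to show that the laws of the matrices $\G_k[\M]$ determine
the law of $\M$. The random measure
\[
  \sum_{a,b\in[k]}(\G_k[\M])_{a,b}\,\delta_{(a/k,\,b/k)}
\]
is a function of $\G_k[\M]$, and it arises from $\M$ by moving each point a
distance of at most $\sqrt2/k$. As $k\to\infty$, it therefore converges to $\M$
in $\mc P([0,1]^2)$ for every realization. Its law then converges to the law of
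$\M$, as required.
\end{proof}

\section{Conclusions and Future Directions}

We have proved the limit theorem for random quotients from one variance bound
and the compactness of the probability measures on a compact set of edges. In
this description, the stars and the two diffuse terms of a grapheur are the
limit points of finite edges. We close with two questions about the reach of the
method.
\begin{enumerate}[font=\textbf, align=left]
  \item[(Hypergraphs)] An ordered hyperedge can be truncated by recording which
  of its vertices at infinity coincide. How much of the theory in~\cite{LC}
  extends to the resulting limits of weighted hypergraphs?
  \item[(Pairing with graphons)] Lemma~\ref{lem:truncation} is uniform over all
  Borel test functions with values in $[0,1]$. Can this uniformity be used to
  prove the joint continuity of the pairing between grapheurs and graphons
  conjectured in~\cite[Conj.~3.11]{LC}?
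\end{enumerate}

\end{document}
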